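\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ups}{\upsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\mbox{ }\hfill$\Box$\par\vspace{2ex}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Pure Patterns of Every Finite Order, within and beyond the Core}
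\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every $n$ we describe effectively the core of the structure $\R_n$ of pure $\Sigma_1$- to $\Sigma_n$-elementarity, as well as its continuation along arbitrarily long $<_n$-chains. For $n=2$ the description covers all ordinals. For $n\ge3$ it cannot: the core is recursive, but it is not an initial segment.
\end{abstract}

\section{Introduction}

Ordinal notations measure the strength of formal theories, and strong systems of notations usually have elaborate definitions. Carlson's patterns of resemblance \cite{C99,C01} rest on a definition of one line. For $n\ge1$ let $\R_n=(\mathrm{Ord};\le,\le_1,\ldots,\le_n)$ be given, by recursion on $\beta$, through
\[\alpha\le_i\beta\quad:\Leftrightarrow\quad(\alpha;\le,\le_1,\ldots,\le_n)\preceq_{\Sigma_i}(\beta;\le,\le_1,\ldots,\le_n).\]
The finite substructures of $\R_n$ are nested forests of a simple kind, called \emph{pure patterns of order $n$}, see Definition \ref{patterndefi}. A finite substructure is \emph{isominimal} if it lies pointwise below or at each of its isomorphic copies, and $\Core(\R_n)$ is the union of the isominimal substructures. A point of a pattern is meant to denote the corresponding point of its isominimal copy. To obtain a notation system in this way one must show that every pattern has such a copy and that these copies can be compared effectively. One may then ask how the structure continues beyond the core.

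\subsection*{\boldmath Orders $1$ and $2$, and the beginning of $\R_3$}

Carlson \cite{C99} calculated $\R_1$. In \cite{C09,C11} he developed patterns of order $2$, including a categoricity theorem, for relations defined by reflection of finite sets in place of $\Sigma_i$-elementarity. The structure $\R_2$ itself was calculated below the ordinal $\ups_1$ of $\Pi^1_1$-$\mathrm{CA}_0$ by Carlson and Wilken \cite{CW12}, and Wilken \cite{W18} proved that all patterns of order $2$ have isominimal copies and that $\Core(\R_2)=\ups_1$.

The closest predecessor of the present article is Wilken's description of all of $\R_2$ in \cite{W21}. Its main result, Theorem 4.2, determines the $<_1$- and $<_2$-predecessors of every ordinal. It uses notations with parameters from a continuous sequence $(\ups_\iota)_{\iota\in\mathrm{Ord}}$, which carries the maximal $<_2$-chain (Theorem 1.8 there). In particular, the ordinals that are proper suprema of their $<_2$-predecessors are exactly the $\ups_\la$ with $\la$ a limit. On this basis Wilken \cite{W20} showed that $\ups_{\omega^2}<_3\ups_{\omega^2+2}$ is the least $<_3$-pair of $\R_3$. To our knowledge this is the extent of the published analysis of higher orders, and neither the existence of isominimal copies nor the recursiveness of the core has been established for any $n\ge3$.

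\subsection*{Arbitrary finite order}

We settle both questions for all $n$, together with their counterparts beyond the core. A \emph{covering} is an increasing map that preserves the relations $\le_i$, though not necessarily their negations. Call an ordinal a \emph{pillar} if it is the proper supremum of its $<_n$-predecessors. Pillars will be our parameters: we mark some points of a pattern, prescribe pillars as their values, and minimize the other points. The following summarizes Theorem \ref{maintheo} and Corollary \ref{corecor}.

\begin{theo}\label{introtheo} Let $n\ge1$.
\begin{enumerate}
\item Every finite pattern of order $n$ has a pointwise least covering in $\R_n$, and this covering is an embedding. The relations between the least coverings of given patterns are decidable. Thus $\Core(\R_n)$ is isomorphic to a recursive structure.
\item Let $K$ be a $<_n$-chain of pillars of $\R_n$, of any length. The relations $\le,\le_1,\ldots,\le_n$ between ordinals denoted by patterns with parameters from $K$ are decidable from the patterns and the order of the parameters. Greatest $<_i$-predecessors can be read off the patterns.
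\item These ordinals form a copy of an initial segment of a structure $\Sn$ on $\mathrm{Ord}$ that does not depend on $K$. In $\Sn$ every ordinal has a notation, and a single $<_n$-chain contains all $<_n$-chains without greatest element.
\item $\Sn=\R_n$ if and only if $n\le2$. For $n\ge3$ the ordinal $\ups_\omega$ has no notation in $\R_n$, and $\Core(\R_n)$ is not an initial segment of the ordinals.
\end{enumerate}
\end{theo}

The case $n=2$ is an effective description of all of $\R_2$, as in \cite{W21}, but with patterns taking the place of Skolem hull terms. For $n\ge3$ we describe that part of $\R_n$ which patterns can denote, and by part 4 this restriction is unavoidable for notations of this kind. We do not calculate the remaining ordinals of $\R_n$, nor do we translate into classical notations as \cite{W18,W21} do for $n=2$. Our algorithms use unbounded search and are not claimed to be elementary recursive.

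\subsection*{Relation to earlier methods}

The structure $\Sn$ is defined by a downward and an upward reflection condition. At levels $1$ and $2$ these are the conditions of Carlson \cite{C09,C16}, cf.\ also Lemma 1.7 of \cite{W21}. Hence $\mathcal{S}_2$ is Carlson's alternative version of $\R_2$, and the equation $\mathcal{S}_2=\R_2$ is the equivalence announced in \cite{C16}. Closing a pattern under cofinally valid rules, and identifying the result with an initial segment, is likewise Carlson's method \cite{C01,C09,C11}. Downward reflection of finite sets at all finite levels was used by Hunter \cite{H23} to prove that the Bashicu matrix system is well-ordered. The functorial treatment of parameters follows Girard \cite{G81}; for patterns of order $1$ relative to dilators see Freund \cite{F20}.

Two things are new. From level $3$ on, our downward condition also reflects the \emph{cofinal occurrence} of configurations that depend on the reflected points. With it we prove the Lowering Lemma \ref{lowerlem}, which says that a covering with an unwanted relation can always be made smaller.

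\subsection*{Organization of this article}

Section 2 introduces the reflection conditions, Section 3 proves the Lowering Lemma, Section 4 constructs least coverings, and Section 5 contains the main theorem. We work in $\mathrm{ZFC}$. The proofs are self-contained, except that the characterization of the $\ups_\la$ quoted above is used to identify the ordinal $\ups_\omega$ in part 4.

\section{Preliminaries}

Fix $n\ge1$. Inequalities between sets or tuples are meant elementwise, and $F^{<t}$ is the set of elements of $F$ below $t$.

\subsection{Patterns and coverings}

\begin{defi}\label{patterndefi}
A {\bf pattern} is a possibly infinite structure $(P;\le_0,\ldots,\le_n)$ in which $\le_0$, also written $\le$, is a linear order, each $\le_{i+1}$ is a partial order contained in $\le_i$, and for $i<n$
\begin{equation}\tag{R}
a\le b\le_i c\ \ \&\ \ a\le_{i+1}c\quad\Rightarrow\quad a\le_{i+1}b.
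\end{equation}
For $i>n$ we let $\le_i$ be equality. A {\bf covering} is an injective map between patterns that preserves each $\le_i$. An {\bf embedding} also preserves their negations.
\end{defi}

It follows that $a\le b\le_i c$ and $a\le_i c$ imply $a\le_i b$, and we quote this as (R) too. By induction on $i$, condition (R) is equivalent to its usual form, which has the hypothesis $a\le_i b$. So the finite patterns are the pure patterns of order $n$ of \cite{W21}. For coverings, $g\le h$ and the word \emph{least} refer to the pointwise order unless we say \emph{lexicographically}.

The patterns on a given linear order are closed under intersection. Hence any set of requirements $a\le_i b$ with $a<b$ \emph{generates} a least pattern. A strictly increasing map into a pattern that meets the requirements is a covering of the generated pattern.

\subsection{Types and reflection}

\begin{defi}
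For $0\le k\le n$, a {\bf\boldmath $k$-type} $\tau(\vec p;\vec w)$, where $\vec w$ is nonempty, is a set of conditions
\[p_\mu\le_i w_\nu\quad(i\le n),\qquad w_\mu\le_i w_\nu\quad(\mu<\nu,\ i\le n),\qquad w_\nu\le_i\infty\quad(i\le k).\]
There are no $k$-types for $k<0$. A strictly increasing tuple $\vec b$ {\bf realizes} $\tau$ {\bf below} $t$ {\bf over} $\vec a$ if $\vec a<\vec b<t$ and the conditions hold of $\vec a,\vec b$ with $\infty$ read as $t$. The type {\bf recurs} below $t$ over $\vec a$ if it has such a realization above any finitely many elements less than $t$. A set of types recurs if each member does.

We call $t$ a {\bf\boldmath $k$-limit} if $\{w\le_k\infty\}$ recurs below $t$. A {\bf pillar} is an $n$-limit.
\end{defi}

\begin{defi}[cf.\ \cite{C09,C16} for $k\le2$]\label{refldefi}
For $1\le k\le n$ and $x<y$ consider the following conditions.
\begin{description}
\item[$\D_k(x,y)$:] Let $\vec a<x\le\vec b$, let $\vec b$ realize a $(k-1)$-type $\tau$ below $y$ over $\vec a$, and let a finite set $\Theta$ of $(k-3)$-types recur below $y$ over $\vec a\vec b$. Then above any finitely many elements less than $x$ there is a realization $\vec b'$ of $\tau$ below $x$ over $\vec a$ such that $\Theta$ recurs below $x$ over $\vec a\vec b'$.
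\item[$\U_k(x,y)$:] Every $(k-2)$-type that recurs below $x$ over some $\vec a$ recurs below $y$ over $\vec a$.
\end{description}
A pattern is {\bf reflective} if $x<_k y$ always implies $\D_k(x,y)$ and $\U_k(x,y)$. The structure $\Sn$ on the ordinals is defined, by recursion on $\beta$ and then on $k$, through
\[\alpha<_k\beta\quad:\Leftrightarrow\quad\alpha<_{k-1}\beta\ \ \&\ \ \D_k(\alpha,\beta)\ \ \&\ \ \U_k(\alpha,\beta).\]
\end{defi}

The recursion is legitimate, since the right hand side mentions only relations among ordinals below $\beta$ and relations $\ga\le_i\beta$ with $i<k$. That $\Sn$ is a pattern will be part of the main theorem. Note that the reflective patterns are axiomatized by a recursive set of first order sentences.

Recurrence can be certified by finitely many points. For a $j$-type $\tau(\vec p;\vec w)$ and a finite set $\Theta$ of $(j-2)$-types $\sigma(\vec p\vec w;\vec w_\sigma)$, let $\tau*_j\Theta$ be the $j$-type over $\vec p$ in the variables $\vec w,u,(\vec w_\sigma)_{\sigma\in\Theta}$, in this order, that consists of $\tau$, the condition $u\le_j\infty$, and all $\sigma\in\Theta$.

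\begin{lem}\label{basiclem} The following hold in any pattern.
\begin{enumerate}
\item[a)] Suppose $\D_k(x,y)$. A $(k-1)$-type that is realized below $y$ over $\vec a<x$ by a tuple $\ge x$ recurs below $x$ over $\vec a$. If moreover $x<_{k-1}y$, then $x$ is a $(k-1)$-limit. If in addition $k\ge2$ and $\U_k(x,y)$, then $y$ is a $(k-2)$-limit.
\item[b)] If $t$ is a $j$-limit, $\vec b$ realizes $\tau$ below $t$ over $\vec a$, and $\Theta$ recurs below $t$ over $\vec a\vec b$, then $\vec b$ extends to a realization of $\tau*_j\Theta$.
\item[c)] Suppose that all $<_j$-pairs satisfy $\D_j$ and $\U_j$, or that $j<2$. If a realization of $\tau*_j\Theta$ below $t$ over $\vec a$ assigns $\vec b$ to $\vec w$, then $\Theta$ recurs below $t$ over $\vec a\vec b$.
\end{enumerate}
\end{lem}
\pf Parts a) and b) are immediate from the definitions. In c), each $\sigma\in\Theta$ is realized above a point $u<_jt$ that exceeds $\vec a\vec b$. So it recurs below $u$ by a), and below $t$ by $\U_j(u,t)$. \qed

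\begin{lem}\label{Rnlem}
$\R_n$ is a reflective pattern. Every regular uncountable $\kappa$ has a cofinal subset $K_\kappa$ that is a $<_n$-chain of pillars.
\end{lem}
\pf We verify (R) by induction on $i$. Given $a\le b\le_ic$ and $a\le_{i+1}c$ we have $a\le_ib$, so $\Sigma_{i+1}$-formulas pass from $a$ up to $b$. Those true in $b$, with parameters from $a$, pass up to $c$ and then down to $a$.

Let $\varphi_0(u)$ be $u=u$, and let $\varphi_{i+1}(u)$ be $\forall v\,(u\le v\wedge\varphi_i(v)\to u\le_{i+1}v)$. Then $\varphi_i$ is $\Pi_i$. If $t$ is an $i$-limit, then $\varphi_{i+1}$ defines in $t$ the set of $<_{i+1}$-predecessors of $t$. Indeed, by induction $\varphi_i$ defines the $<_i$-predecessors, so $u<_{i+1}t$ implies $\varphi_{i+1}(u)$ by (R). Conversely, $\varphi_{i+1}(u)$ gives $u\le_{i+1}v$ for cofinally many $v<_it$, and a $\Sigma_{i+1}$-formula holds in $t$ just if it holds in one of these $v$.

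Next we show by induction on $k$ that $x<_ky$ makes $x$ a $(k-1)$-limit and, if $k\ge2$, makes $y$ a $(k-2)$-limit. This is clear for $k=1$. For $k\ge2$ the induction hypothesis shows that $\varphi_{k-2}$ has its intended meaning in $x$ and in $y$, and that $x$ satisfies the $\Pi_k$-sentence $\forall u\exists v\,(u<v\wedge\varphi_{k-2}(v))$. Hence $y$ is a $(k-2)$-limit, and $\varphi_{k-1}$ has its intended meaning in $x$ and in $y$. For $a<x$ the $\Sigma_k$-formula $\exists v\,(a<v\wedge\varphi_{k-1}(v))$ holds in $y$, with witness $x$, and therefore in $x$.

Consequently, if $x<_ky$, then realization of a $(k-1)$-type is expressed in $x$ and in $y$ by one $\Pi_{k-1}$-formula, and recurrence of a $j$-type, $j\le k-2$, by one $\Pi_{j+2}$-formula. So $\D_k(x,y)$ is an instance of downward $\Sigma_k$-transfer and $\U_k(x,y)$ of upward $\Pi_k$-transfer.

Finally, the $\alpha<\kappa$ that are elementary substructures of $\kappa$ form a closed unbounded $<_n$-chain. Let $K_\kappa$ be the set of its limit points below $\kappa$. \qed

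\section{Lowering Coverings}

Throughout this section $F$ is a finite pattern and $M$ is a well-ordered reflective pattern. Intervals are taken in $F$, and we put $F_a:=\{s\in F\mid s\ge a\}$ and $\Top(F):=\{s\in F\mid s\le_n\max F\}$.

The following example shows the difficulty. Let $F$ be generated on $x<y<s<u$ by $x<_2y<_2u$ and $x<_3s$, and let $h$ be a covering with the unwanted relation $h(x)<_3h(y)$. We can reflect $h(x)$ downward and keep its connection to $h(y)$. But its connection to $h(s)$ does not pass through $h(y)$ and is lost, so $s$ needs a new value as well. In general, changing the value of $s$ destroys further connections, and we need to control this cascade.

\subsection{Heads and exits}

\begin{defi}
For $a\le s$ in $F$ let $\lv(a,s)$ be the greatest $i\le n$ with $a\le_is$. Define
\[e_0(a):=\max F,\qquad e_{i+1}(a):=\max\{s\mid a\le_{i+1}s\le_ie_i(a)\}\quad(i<n).\]
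Now let $a<s$ and $i:=\lv(a,s)$.
\begin{enumerate}
\item $s$ is {\bf firm} over $a$ if $s\le_ie_i(a)$, and {\bf loose} over $a$ otherwise.
\item $\hd_a(s)$ is the least $t>a$ with $t\le_{i+1}s$. If $\hd_a(s)=s$, then $s$ is a {\bf head} over $a$.
\item $L_m(a):=\{s>a\mid\lv(a,s)<m\mbox{ and }\hd_a(s)\mbox{ is loose over }a\}$.
\item If $c$ is a head over $a$, an {\bf exit} of $(a,c)$ is an element $s>c$ with $\lv(a,s)>\lv(c,s)$.
\end{enumerate}
\end{defi}

By (R), $t=\hd_a(s)$ satisfies $\lv(a,t)=\lv(a,s)$ and is a head over $a$. If $c$ is a head over $a$, then $\lv(w,c)\le\lv(a,c)$ for all $w\in[a,c)$. Elements of level $0$ over $a$ are firm. In the example, $y$ is a firm head over $x$, and the only exit of $(x,y)$ is $s$, which is loose over $y$.

\begin{lem}\label{comblem} \mbox{ }
\begin{enumerate}
\item[a)] If $a\le b\le_ie_i(a)$, then $a\le_ib$, and $b\le_le_l(a)=e_l(b)$ for all $l\le i$.
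\item[b)] If $b$ is firm over $a$ and $i=\lv(a,b)<n$, then $e_{i+1}(a)<b$. Hence $\lv(a,b')\le i$ for all $b'\ge b$ that are firm over $a$.
\end{enumerate}
Now let $c$ be a head over $a$ with $j:=\lv(a,c)<n$. Exits are those of $(a,c)$.
\begin{enumerate}
\item[c)] If $s$ is an exit, then $\lv(c,s)<j$, and $\hd_c(s)$ is an exit.
\item[d)] If $s\ge c$ is not an exit, $w\in[a,c)$, and $w\le_is$, then $i\le j$ and $w\le_ic\le_is$.
\item[e)] Let $c$ be loose over $a$, and let $k$ be greatest with $c\le_ke_k(a)$. Then $k<j$, and $e_{k+1}(a)$ is an exit that is firm over $c$.
\item[f)] Let $c$ be firm over $a$. Then all exits lie in $L_j(c)$, and $[a,c)\cap\Top(F)=\emptyset$.
\end{enumerate}
\end{lem}
\pf a) Since $e_{l+1}(a)\le_le_l(a)$, we have $b\le_le_l(a)$ for $l\le i$, and $a\le_lb$ by (R). Suppose that $l<i$ and $e_l(a)=e_l(b)$. Then $e_{l+1}(a)$ is a candidate in the definition of $e_{l+1}(b)$, and the converse holds because $a\le_{l+1}b$.

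b) If $b\le e_{i+1}(a)$, two applications of (R) give $b\le_ie_{i+1}(a)$ and $a\le_{i+1}b$, which is false. A firm $b'$ with $\lv(a,b')>i$ satisfies $b'\le e_{i+1}(a)$.

c) For $i=\lv(c,s)$ we have $a\le_{i+1}s$, so (R) gives $a\le_{i+1}c$ and $a\le_{i+1}\hd_c(s)$.

d) We use induction on $i$, the case $i=0$ being trivial. If $w\le_{i+1}s$, then $c\le_is$ by the induction hypothesis, so $w\le_{i+1}c$ by (R). Hence $i+1\le j$ and $a\le_{i+1}w\le_{i+1}s$. As $s$ is not an exit, $c\le_{i+1}s$.

e) We have $k\le j$ by a), and $k\ne j$ as $c$ is loose. Thus $c$ is a candidate in the definition of $s:=e_{k+1}(a)$, and $c\le_ks$ by (R). By the choice of $k$ we have $c\not\le_{k+1}s$. So $c<s$, $\lv(c,s)=k<\lv(a,s)$, and $s\le_ke_k(a)=e_k(c)$.

f) Suppose that an exit $s$ is firm over $c$, and let $i:=\lv(c,s)<j$. By a) we have $a\le_{i+1}s\le_ie_i(c)=e_i(a)$. So $s\le e_{i+1}(a)=e_{i+1}(c)$, contrary to b). Together with c) this proves the first claim.

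Suppose that $s\in[a,c)\cap\Top(F)$. Let $i\le j$ and $e_i(a)=\max F$, as holds for $i=0$. Then $c\le_i\max F$, so $s\le_{i+1}c$ by (R). Hence $i<j$ and $a\le_{i+1}s$, which gives $e_{i+1}(a)=\max F$. Iterating, we reach a contradiction at $i=j$. \qed

\begin{lem}\label{cutlem}
Let $c$ be a loose head over $a$ with $j:=\lv(a,c)<n$. Let $d$ be the least exit of $(a,c)$ that is firm over $c$, and put $j':=\lv(c,d)$. Then $d$ is a head over $c$, $j'<j$, and $a\le_{j'+1}d$. Moreover, every $s\in[c,d)\cup L_{j'}(d)$ belongs to $L_j(c)$ if it is an exit of $(a,c)$, and to $L_{j+1}(a)$ if it is not.
\end{lem}
\pf Letters refer to Lemma \ref{comblem}. The element $d$ exists by e). The first assertions follow from c), since $\hd_c(d)$ is again an exit and firm over $c$. We observe:
\begin{equation}\label{firmeq}
\mbox{if $s>c$, $t=\hd_c(s)$ is firm over $c$, and $t\ge d$, then $s\notin[c,d)\cup L_{j'}(d)$.}
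\end{equation}
Indeed, $s\ge d$, and if $t=d$, then $d\le_{j'+1}s$. Let $t>d$. By b), $i:=\lv(c,s)\le j'$, so $d\le_ie_i(c)=e_i(d)$ by a), and $d\le_it\le_is$ by (R). Minimality of $t$ excludes $d\le_{i+1}s$. Hence $t=\hd_d(s)$, and $t$ is firm over $d$.

Now let $s\in[c,d)\cup L_{j'}(d)$. If $s$ is an exit, then so is $\hd_c(s)$. By (\ref{firmeq}) and the choice of $d$ it is loose over $c$, so $s\in L_j(c)$.

If $s$ is not an exit, then $i:=\lv(a,s)\le j$ and $c\le_is$ by d). Suppose that $t:=\hd_a(s)$ is firm over $a$, so that $t\ne c$. If $t<c$, then d) applied to $t\le_{i+1}s$ gives $a\le_{i+1}c\le_{i+1}s$, which is false. So $c<t$ and $c\le_it\le_ie_i(a)$. Minimality of $t$ excludes $c\le_{i+1}s$. Hence $t=\hd_c(s)$, and $t$ is firm over $c$ by a). With $k$ as in e) we have $i\le k$, so b) yields $d\le e_{k+1}(a)\le e_{i+1}(a)<t$. This contradicts (\ref{firmeq}). \qed

\subsection{Replacement of intervals}

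A \emph{labelling} $\la$ of $F_a$ assigns to each $s\in F_a$ a set $\la_s(\vec p;u)$ of conditions $p_\mu\le_iu$, for a fixed tuple of variables. A covering $f:F_a\to M$ \emph{obeys} $\la$ over a tuple $\vec p<f(a)$ if $\la_s(\vec p;f(s))$ holds for all $s$. For $\vec r,u,v$ in $M$ we say that $v$ \emph{inherits} from $u$ over $\vec r$ if $r_\mu\le_iu$ implies $r_\mu\le_iv$ for all $\mu$ and $i$.

The next lemma extracts recurring types from one covering and uses them to alter another covering, possibly over other parameters. Statement $(\mathrm A_j)$ performs one alteration, and $(\mathrm B_m)$ performs as many as are needed. All coverings go from $F_a$ into $M$.

\begin{lem}\label{replacelem} Let $a\in F$, let $\la$ be a labelling of $F_a$, and let $j,m<n$.

\medskip\noindent
$(\mathrm A_j)$ For each loose head $c$ over $a$ with $\lv(a,c)=j$ there is a $(j-1)$-type $\tau_c$ with the following properties.
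\begin{enumerate}
\item If a covering $f$ obeys $\la$ over $\vec p$ and $f(a)$ is a $j$-limit, then $\tau_c$ recurs below $f(a)$ over $\vec p$.
\item Let $h$ be a covering, let $\vec q,\vec r<h(a)$, and let $\tau_c$ recur below $h(c)$ over $\vec q$. Then there is a covering $g$ with $g(c)<h(c)$ that agrees with $h$ on $[a,c)$ and on $\Top(F_a)$, such that for each $s\in F_a$ either $s\in L_{j+1}(a)$ and $\la_s(\vec q;g(s))$, or $g(s)$ inherits from $h(s)$ over $\vec r$.
\end{enumerate}
$(\mathrm B_m)$ There is a finite set $\Theta$ of $(m-2)$-types with the following properties.
\begin{enumerate}
\item If a covering $f$ obeys $\la$ over $\vec p$, and $m=0$ or $f(a)$ is an $(m-1)$-limit, then $\Theta$ recurs below $f(a)$ over $\vec p$.
\item Let $h$ be a covering, let $\vec q<z<h(a)$ and $\vec r<h(a)$, and let $\Theta$ recur below $z$ over $\vec q$. Then there is a covering $g$ that agrees with $h$ at $a$ and on $\Top(F_a)$, such that each $s\in F_a$ satisfies one of:
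\begin{enumerate}
\item[(i)] $s\in L_m(a)$ and $\la_s(\vec q;g(s))$;
\item[(ii)] $g(s)$ inherits from $h(s)$ over $\vec r$, and if $s\in L_m(a)$, then $z\not\le_{\lv(a,s)+1}h(s)$.
\end{enumerate}
\end{enumerate}
\end{lem}
\pf We prove both statements by simultaneous induction, for all $a$ and $\la$.

\medskip\noindent
{\bf\boldmath $(\mathrm B_m)$ follows from $(\mathrm A_j)$ for $j<m$.} Let $\Theta$ consist of the $\tau_c$ for the loose heads $c$ over $a$ with $\lv(a,c)<m$. Part 1 is clear. For part 2 we may assume that $\vec r$ contains $\vec q$ and $z$. Consider the coverings $g$ that agree with $h$ at $a$ and on $\Top(F_a)$ and for which each $s$ satisfies (i) or the inheritance clause of (ii). One of them is $h$. Let $g$ be the lexicographically least.

Suppose that $s\in L_m(a)$ and $z\le_{j+1}g(s)$, where $j=\lv(a,s)$. For $c:=\hd_a(s)$ we get $z<_{j+1}g(c)$ by (R), so $\tau_c$ recurs below $g(c)$ over $\vec q$ by $\U_{j+1}$. Now $(\mathrm A_j)$, applied to $g$, gives a lexicographically smaller covering. It belongs to the class considered, since inheritance over $\vec r$ is transitive and preserves $\la_s(\vec q;\cdot)$. So there is no such $s$. As $z$ occurs in $\vec r$, the inheritance clause of (ii) therefore implies the rest of (ii).

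\medskip\noindent
{\bf\boldmath $(\mathrm A_j)$ follows from $(\mathrm B_m)$ for $m\le j$.} Let $d$ and $j'$ be as in Lemma \ref{cutlem}. Put $W:=[a,c)$, $V:=[c,d)$, and $j_s:=\min(j,\lv(a,s))$. We use variables $\vec v=(v_t)_{t\in V}$ for new values of $V$, and a variable $z$ that stands in for all of $W$.

Define a labelling $\la'$ of $F_d$ over the variables $\vec pz\vec v$ by letting $\la'_s$ consist of
\[\la_s(\vec p;u),\qquad z\le_{j_s}u,\qquad v_t\le_{\lv(t,s)}u\quad(t\in V).\]
Let $\Theta'$ be given by $(\mathrm B_{j'})$ for $d$ and $\la'$. Let the type $\rho(\vec pz;\vec v)$ consist of the conditions
\[\la_t(\vec p;v_t),\qquad z\le_{j_t}v_t,\qquad v_t\le_{\lv(t,d)}\infty,\qquad v_t\le_{\lv(t,t')}v_{t'}\qquad(t,t'\in V,\ t<t'\mbox{ in the last}).\]
This is a $j'$-type, since $d$ is a head over $c$. Let $\tau_c(\vec p;z,\vec v,\ldots)$ consist of $z\le_{j-1}\infty$ and $\rho*_{j'}\Theta'$. As $j'<j$, it is a $(j-1)$-type.

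\medskip\noindent
\emph{Part 1.} Take any $z<_jf(a)$ above $\vec p$. Then $z\le_{j_s}f(s)$ for all $s\in F_a$. Hence $f[V]$ realizes $\rho$ below $f(d)$ over $\vec pz$, and the restriction of $f$ to $F_d$ obeys $\la'$ over $\vec pzf[V]$. Since $f(a)<_{j'+1}f(d)$, the point $f(d)$ is a $(j'-1)$-limit if $j'>0$. So $\Theta'$ recurs below $f(d)$ over these parameters. Now $\D_{j'+1}(f(a),f(d))$ and Lemma \ref{basiclem} b) give a realization of $\rho*_{j'}\Theta'$ below $f(a)$ over $\vec pz$. As $z$ can be taken arbitrarily large below $f(a)$, the type $\tau_c$ recurs.

\medskip\noindent
\emph{Part 2.} Choose a realization $z,\vec v,\ldots$ of $\tau_c$ below $h(c)$ over $\vec q$ with $z>h[W]$, and put $\vec r^+:=\vec rh[W]$. Then $z<_{j-1}h(c)$, and by Lemma \ref{basiclem} c) the set $\Theta'$ recurs below $h(c)$ over $\vec qz\vec v$. Since $\tau_c$ recurs, $h(c)$ is a $(j-1)$-limit. We connect $\vec v$ first to what follows $V$ and then to what precedes it.

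\smallskip\noindent
{\bf Step 1.} Apply part 2 of $(\mathrm B_{j'})$ to $\la'$ and the restriction of $h$ to $F_d$, with $\vec qz\vec v$, $h(c)$, and $\vec r^+\vec v$ in the roles of $\vec q$, $z$, and $\vec r$. Extend the resulting covering $g_1$ to $F_c$ by $g_1(t):=v_t$ for $t\in V$.

Then $g_1$ is a covering of $F_c$. To see this, let $t\in V$ and $t\le_is\in F_d$. In case (i), $v_t\le_ig_1(s)$ follows from $\la'_s$. In case (ii), $s$ is not an exit of $(c,d)$, because such exits lie in $L_{j'}(d)$ by Lemma \ref{comblem} f) and satisfy $h(c)\le_{\lv(d,s)+1}h(s)$. So Lemma \ref{comblem} d) gives $i\le j'$ and $t\le_id\le_is$. Hence $v_t\le_ih(c)\le_ih(d)\le_ih(s)$, and $g_1(s)$ inherits this relation.

By construction, each $s\in F_c$ satisfies one of:
\begin{enumerate}
\item[(I)] $s\in V\cup L_{j'}(d)$, $\la_s(\vec q;g_1(s))$, and $z\le_{j_s}g_1(s)$;
\item[(II)] $g_1(s)$ inherits from $h(s)$ over $\vec r^+$.
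\end{enumerate}

\noindent
{\bf Step 2.} Label each $s\in F_c$ by all relations that hold between the entries of $\vec r^+$ and $h(s)$. Let $\Theta''$ be given by $(\mathrm B_j)$ for $c$ and this labelling. The restriction of $h$ obeys the labelling over $\vec r^+$, so $\Theta''$ recurs below $h(c)$ over $\vec r^+$. It then recurs below $z$: for $j=1$ it is empty, and otherwise Lemma \ref{basiclem} a) applies to $z<_{j-1}h(c)$.

Apply part 2 of $(\mathrm B_j)$ to $g_1$, with $\vec r^+$, $z$, and $\vec r^+\vec qz$ in the roles of $\vec q$, $z$, and $\vec r$. Extend the resulting covering $g$ of $F_c$ by letting it agree with $h$ on $W$. Then $h[W]<g(c)=v_c<h(c)$. The map $g$ agrees with $h$ on $\Top(F_a)$, since that set misses $V$ by Lemma \ref{comblem} f).

It remains to check, for $s\in F_c$, the relations from $W$ to $s$ and the alternative in $(\mathrm A_j)$. If $s$ falls under (i) in this step, or under (ii) and (II), then $g(s)$ inherits from $h(s)$ over $\vec r^+$, which settles both.

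So assume (ii) and (I). Then $\la_s(\vec q;g(s))$ and $z\le_{j_s}g(s)$. If $s$ were an exit of $(a,c)$, Lemma \ref{cutlem} would give $s\in L_j(c)$, and $j_s>\lv(c,s)$ would contradict (ii). So $s$ is not an exit, and $s\in L_{j+1}(a)$ by the same lemma. Finally, let $w\in W$ and $w\le_is$. By Lemma \ref{comblem} d) we have $i\le j$ and $w\le_ic\le_is$, whence $i\le j_s$. From $h(w)<z<_{j-1}h(c)$ and (R) we obtain $h(w)\le_iz\le_ig(s)$. \qed

\begin{lem}[Lowering Lemma]\label{lowerlem}
Let $h:F\to M$ be a covering, and let $y$ be a head over $x$ in $F$ with $m:=\lv(x,y)<n$. If $\D_{m+1}(h(x),h(y))$ and $\U_{m+1}(h(x),h(y))$ hold, then some covering of $F$ into $M$ is lexicographically smaller than $h$ and agrees with $h$ on $\Top(F)$.
\end{lem}
\pf By Lemma \ref{basiclem} a), $h(x)$ is an $m$-limit, and $h(y)$ is an $(m-1)$-limit if $m>0$. We keep $h$ on $X:=F^{<x}$.

\smallskip\noindent
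{\bf Case 1:} $y$ is loose over $x$. Label each $s\in F_x$ by its relations to $X$ in $F$. The type $\tau_y$ from $(\mathrm A_m)$ recurs over $h[X]$ below $h(x)$, and by $\U_{m+1}$ below $h(y)$. Apply part 2 of $(\mathrm A_m)$ with $\vec q=\vec r=h[X]$. Both alternatives preserve the relations from $X$, and the value of $y$ is lowered.

\smallskip\noindent
{\bf Case 2:} $y$ is firm over $x$. Put $B:=[x,y)$, and label each $s\in F_y$ by its relations to $X\cup B$ in $F$. The set $\Theta$ from $(\mathrm B_m)$ recurs below $h(y)$ over $h[X\cup B]$. By $\D_{m+1}$ there is a covering $g$ of $X\cup B$ below $h(x)$ that agrees with $h$ on $X$, such that $g(b)\le_{\lv(b,y)}h(x)$ for $b\in B$ and $\Theta$ recurs below $h(x)$ over $g[X\cup B]$.

Define $g$ on $F_y$ by part 2 of $(\mathrm B_m)$, with $\vec q=\vec r=g[X\cup B]$ and $z=h(x)$. Elements $s$ under (i) have all required relations. Elements $s$ under (ii) inherit those from $X$, and by Lemma \ref{comblem} f) they are not exits of $(x,y)$. So if $b\in B$ and $b\le_is$, Lemma \ref{comblem} d) gives $g(b)\le_ih(x)\le_ih(y)\le_ih(s)$, and $g(s)$ inherits this relation. Thus $g$ is a covering with $g(x)<h(x)$. It agrees with $h$ on $\Top(F)$ by Lemma \ref{comblem} f). \qed

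\section{Least Coverings and Closed Sets}

\begin{defi}
A {\bf pointed pattern} of rank $r\ge1$ is a finite pattern $P$ with distinguished points $\pc_1<_n\cdots<_n\pc_r=\max P$. A {\bf frame} in a pattern $M$ is a chain $\vec\ga=(\ga_1<_n\cdots<_n\ga_r)$ of pillars. A covering is {\bf over} $\vec\ga$ if it maps each $\pc_\mu$ to $\ga_\mu$.

A finite $F\subseteq M$ that contains $\vec\ga$ and has maximum $\ga_r$ is regarded as a pointed pattern. It is {\bf closed} over $\vec\ga$ if the inclusion is its least covering into $M$ over $\vec\ga$.
\end{defi}

\begin{lem}\label{leastlem} Let $M$ be a well-ordered reflective pattern.
\begin{enumerate}
\item[a)] A pointed pattern has a covering over every frame of the same rank, and the lexicographically least one is an embedding.
\item[b)] Let $F$ be closed over $\vec\ga$, and let $t\in F\setminus\vec\ga$ have no $<_{i+1}$-successor and no $<_{i+2}$-predecessor in $F$. Then no $u<_it$ lies above $F^{<t}$. In particular, $F\setminus\vec\ga$ contains no pillar.
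\item[c)] If every finite subset of $M$ lies in a closed set, then $M$ is isomorphic to an initial segment of $\Sn$.
\end{enumerate}
\end{lem}
\pf a) Send the points between $\pc_{\mu-1}$ and $\pc_\mu$ increasingly to $<_n$-predecessors of $\ga_\mu$ above $\ga_{\mu-1}$, ignoring the lower bounds for $\mu=1$. By (R) the image is a $<_n$-chain, so this is a covering.

Let $h$ be lexicographically least. If it is not an embedding, take the least $y$ such that $h(x)<_{m+1}h(y)$ for some $x<y$ with $m=\lv(x,y)$. Suppose that $x<u<_{m+1}y$. Then $h(x)<_{m+1}h(u)$ by (R), so $x<_{m+1}u<_{m+1}y$ by the choice of $y$, which is false. Hence $y$ is a head over $x$. As the $\pc_\mu$ lie in $\Top(P)$, Lemma \ref{lowerlem} contradicts the choice of $h$.

b) Otherwise, by (R) and transitivity, replacing $t$ by $u$ would give a smaller covering. For the last claim take $i=n$.

c) We show that $M$ satisfies the recursion defining $\Sn$. If not, take the least $y$ such that, for some $x$ and $k$, we have $x<_{k-1}y$, $\D_k(x,y)$, and $\U_k(x,y)$, but $x\not<_ky$.

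Suppose that $x<u<_ky$. Then $x<_{k-1}u$ by (R). The hypothesis of an instance of $\D_k(x,u)$ passes from $u$ to $y$, by transitivity and $\U_k(u,y)$, so $\D_k(x,u)$ holds. A $(k-2)$-type that recurs below $x$ recurs below $y$, and then below $u$ by Lemma \ref{basiclem} a). So $\U_k(x,u)$ holds. By the choice of $y$ we get $x<_ku<_ky$, which is false.

Hence $y$ is a head over $x$ in any closed set containing both, and Lemma \ref{lowerlem} contradicts closedness. \qed

\begin{lem}\label{transferlem}
Let $N$ be a pattern and $\mathcal H$ a collection of coverings of $N$ into reflective patterns. Say that a type recurs in all images, below $t$ over $\vec a$, if it recurs below $h(t)$ over $h(\vec a)$ in the target of each $h\in\mathcal H$. Suppose that $(n-1)$-types that recur in all images recur in $N$, and that $(n-2)$-types that recur in $N$ recur in all images. Then $N$ is reflective.
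\end{lem}
\pf We use induction on $k$. Let $x<_ky$. Condition $\U_k(x,y)$ is immediate. Let $\vec a,\vec b,\tau,\Theta$ be as in $\D_k(x,y)$. For each $h\in\mathcal H$ their images satisfy the hypothesis of $\D_k(h(x),h(y))$. By Lemma \ref{basiclem} a) and b), $\tau*_{k-1}\Theta$ recurs below $h(x)$ over $h(\vec a)$. So it recurs below $x$ in $N$, and Lemma \ref{basiclem} c) applies by the induction hypothesis. \qed

\subsection{Generating an initial segment}

Let $\vec a<t$ lie in a pointed pattern $P$. We say that $P$ \emph{forces} $(\tau,\vec a,t)$ if $\tau$ recurs below $h(t)$ over $h(\vec a)$ whenever $h$ is a covering of $P$ over a frame in a reflective pattern, well-ordered or not. By the completeness theorem this relation is recursively enumerable.

We construct pointed patterns $P=P_0\subseteq P_1\subseteq\cdots$ with the same distinguished points. To obtain $P_{\nu+1}$, take a triple $(\tau,\vec a,t)$ forced by $P_\nu$ and insert new points $\vec w$ immediately below $t$. Let $P_{\nu+1}$ be generated by the relations of $P_\nu$ and the requirement that $\vec w$ realize $\tau$ below $t$ over $\vec a$. By the definition of forcing,
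\begin{equation}\label{exteq}
\begin{minipage}{0.85\textwidth}
every covering $h$ of $P_\nu$ over a frame in a reflective pattern extends to $P_{\nu+1}$, and the new values can be chosen above any given bound below $h(t)$.
\end{minipage}
\end{equation}
Applying this to an embedding into $\R_n$, which exists by Lemmas \ref{Rnlem} and \ref{leastlem} a), we see that $P_\nu$ is a substructure of $P_{\nu+1}$. A triple that is forced once stays forced, and by dovetailing we treat each such triple infinitely often. The union $P_\infty$ is a recursive pattern, uniformly in $P$.

\begin{lem}\label{genlem} Let $P$ be a pointed pattern of rank $r$.
\begin{enumerate}
\item[a)] Every covering of $P_\nu$ over a frame in a reflective pattern extends to $P_\infty$.
\item[b)] Let $\vec a<t$ lie in $P_\nu$. If $\tau$ is realized in $P_\infty$ below $t$ over $\vec a$ by a tuple above $P_\nu^{<t}$, then $P_\nu$ forces $(\tau,\vec a,t)$. If $P_\nu$ forces this triple, then $\tau$ recurs below $t$ over $\vec a$ in $P_\infty$.
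\item[c)] If $w$ is inserted below $t$ in passing to $P_{\nu+1}$, and $w<_is\in P_\nu$, then $w<_it\le_is$.
\item[d)] $P_\infty$ is reflective, its pillars are $\pc_1,\ldots,\pc_r$, and each $P_\nu$ is closed in it. It is isomorphic to the initial segment $A_r$ of $\Sn$ that ends with the $r$-th pillar.
\end{enumerate}
\end{lem}
\pf Part a) follows from (\ref{exteq}).

b) Let $h$ be a covering of $P_\nu$ as in a), and let $u<h(t)$. A point of $P_\infty$ between $P_\nu^{<t}$ and $t$ was inserted immediately below $t$ or below an earlier such point. So by (\ref{exteq}) we can extend $h$ in such a way that all these points go above $u$. This proves the first claim. The second holds because the triple is treated infinitely often.

c) Delete from $P_{\nu+1}$ all relations $w\le_is$ where $w$ is new, $s\ge t$, and $t\not\le_is$. What remains is still a pattern: transitivity survives since $t\le_is\le_is'$ implies $t\le_is'$, and (R) survives since it holds with $t$ in place of $w$. The generating requirements are still met, so nothing was deleted. Finally $w<_it$ by (R).

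d) By b), Lemma \ref{transferlem} applies to the collection of all coverings of $P_\infty$ over frames in reflective patterns, and the $\pc_\mu$ are pillars. By a), $P_\infty$ has a covering into $\R_n$, so it is well-ordered. A covering of $P_\nu$ into $P_\infty$ that fixes the $\pc_\mu$ extends by a) to a strictly increasing map of $P_\infty$ into itself, and such a map moves no point down. Hence $P_\nu$ is closed. Now apply Lemma \ref{leastlem} b) and c). \qed

Thus $P_\infty$ depends only on the rank of $P$. We identify it with $A_r$ and write $\iota_P:P\to A_r$ for the resulting embedding. It is the least covering of $P$ over the pillars of $A_r$.

\subsection{Change of parameters}

\begin{prop}\label{piprop} Let $\vec\ga$ be a frame of rank $r$ in a well-ordered reflective pattern $M$.
\begin{enumerate}
\item[a)] There is a least covering $\pi_{\vec\ga}:A_r\to M$ that maps the pillars to $\vec\ga$, and it is an embedding. The least covering over $\vec\ga$ of a pointed pattern $P$ of rank $r$ exists and equals $\pi_{\vec\ga}\circ\iota_P$.
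\item[b)] For strictly increasing $f:\{1,\ldots,s\}\to\{1,\ldots,r\}$ let $\pi_f:A_s\to A_r$ be the map from a) for the frame in $A_r$ selected by $f$. If $\vec\delta=(\ga_{f(1)},\ldots,\ga_{f(s)})$, then $\pi_{\vec\delta}=\pi_{\vec\ga}\circ\pi_f$.
\item[c)] The $A_r$ have recursive presentations in which the maps $\iota_P$ and $\pi_f$ are recursive, uniformly in $n$, $r$, $P$, and $f$.
\end{enumerate}
\end{prop}
\pf a) Let $h$ be the lexicographically least covering of $P$ over $\vec\ga$, let $g$ be any other, and put $E:=g[P]\cup h[P]$. By Lemma \ref{genlem} a) there is a covering $e:A_r\to M$ with $e\circ\iota_E=\mathrm{id}_E$. From $\iota_P\le\iota_E\circ g$ we get $e\circ\iota_P\le g$, and likewise $e\circ\iota_P\le h$. Hence $h=e\circ\iota_P\le g$. So least coverings exist, and they are embeddings by Lemma \ref{leastlem} a).

By (\ref{exteq}), the least covering of $P_{\nu+1}$ restricts to that of $P_\nu$. The union of these maps is the required $\pi_{\vec\ga}$. Being least, it does not depend on $P$.

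b) By minimality, $\pi_{\vec\delta}\le\pi_{\vec\ga}\circ\pi_f$. Conversely, let $F\subseteq A_s$ be closed over the pillars of $A_s$, and regard $E:=\pi_{\vec\delta}[F]\cup\vec\ga$ as pointed by $\vec\ga$. On $F$ we have $\pi_f\le\iota_E\circ\pi_{\vec\delta}$ by a), and $\pi_{\vec\ga}\circ\iota_E\le\mathrm{id}_E$. So $\pi_{\vec\ga}\circ\pi_f\le\pi_{\vec\delta}$ on $F$.

c) Present $A_r$ as $Q_\infty$, where $Q$ consists of the $r$ distinguished points alone. To compute $\iota_P$, search for coverings $u:P\to Q_\mu$ and $v:Q_\mu\to P_\nu$ that respect the distinguished points and satisfy $v\circ u=\mathrm{id}_P$. They exist because $P_\infty\cong Q_\infty$. Read in $A_r$, neither map moves a point down, since $P$ and $Q_\mu$ are closed. Hence $u=\iota_P$.

To compute $\pi_f$ on a stage $F$ of the presentation of $A_s$, list the finitely many maps $\iota_E\circ u$, where $E$ is pointed of rank $r$ with at most $|F|+r$ points and $u:F\to E$ is a covering with $u(\pc_\mu)=\pc_{f(\mu)}$. All of them are $\ge\pi_f$ on $F$. Equality holds if $u$ is the restriction of $\pi_f$ and $E$ consists of $\pi_f[F]$ and the pillars of $A_r$. So we take the least map in the list. \qed

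By a), the sets closed over $\vec\ga$ are the images of least coverings over $\vec\ga$, and every finite subset of $\ran(\pi_{\vec\ga})$ lies in one of them. If $F$ is closed over $\vec\ga$, then $\ran(\pi_{\vec\ga})$ is a copy of $F_\infty$ over $F$, so Lemma \ref{genlem} applies to it. We also note:
\begin{equation}\label{closedeq}
\begin{minipage}{0.85\textwidth}
Let a finite pattern $G$ extend a closed set $F$ and have the same maximum. If some covering of $G$ into $M$ is the identity on $F$, then the least covering of $G$ is an embedding onto a closed set and is the identity on $F$.
\end{minipage}
\end{equation}

\section{\boldmath The Structures $\Sn$ and $\R_n$}

Let $K$ be a nonempty $<_n$-chain of pillars in a well-ordered reflective pattern. Its \emph{hull} $H(K)$ is the union of the sets $\ran(\pi_{\vec\ga})$ for the frames $\vec\ga\subseteq K$. It consists of the points denoted by pointed patterns with parameters from $K$. By Proposition \ref{piprop} b) the union is directed.

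\begin{theo}[cf.\ 1.8 and 4.2 of \cite{W21} for $n=2$]\label{maintheo}
Let $M$ be a well-ordered reflective pattern, for instance $\R_n$, and let $K$ be a nonempty $<_n$-chain of pillars of $M$.
\begin{enumerate}
\item[a)] For frames $\vec\ga,\vec\delta\subseteq K$ and $i\le n$, the relation $\pi_{\vec\ga}(a)\le_i\pi_{\vec\delta}(b)$ is decidable from $a$, $b$, $i$, and the relative order of the entries of $\vec\ga$ and $\vec\delta$. The algorithm depends on neither $M$ nor $K$.
\item[b)] Let $F\subseteq M$ be closed over $\vec\ga$, let $t\in F\setminus\vec\ga$, and let $1\le i\le n$. Then $t$ is an $i$-limit in $M$ if and only if it has a $<_{i+1}$-successor or a $<_{i+2}$-predecessor in $F$. Otherwise $t$ is $\le_i$-minimal in $M$ or has a greatest $<_i$-predecessor in $M$, which lies in $F$. If $t\not\le_1\max F$, then $t$ has a greatest $\le_1$-successor in $M$, which lies in $F$.
\item[c)] $H(K)$ is isomorphic to an initial segment of $\Sn$, whose pillars correspond to the elements of $K$.
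\item[d)] $\Sn$ is a reflective pattern. Its pillars form a closed unbounded $<_n$-chain, whose hull is all of $\Sn$. The $\le_n$-predecessors of pillars form a $<_n$-chain that contains every $<_n$-chain without greatest element.
\item[e)] If $n\le2$, then $\Sn=\R_n$.
\item[f)] If $n\ge3$, then $\ups_\omega$ lies in no hull in $\R_n$, and every ordinal with a $<_3$-successor in $\R_n$ exceeds $\ups_\omega$. In particular, $\Sn\ne\R_n$.
\end{enumerate}
\end{theo}
\pf \emph{Proof map.} Parts a) and b) follow directly from Section 4. For c) we compare recurrence in the hull with recurrence in $M$, and then apply Lemmas \ref{transferlem} and \ref{leastlem}. Part d) comes from long chains in $\R_n$. For e) we show that, inside a hull in $\R_n$, the relations $\le_1$ and $\le_2$ still express elementarity. Part f) rests on Lemma \ref{leastlem} b).

\medskip\noindent
{\bf Part a).} Let $f$ and $g$ give the positions of $\vec\ga$ and $\vec\delta$ in their union. By Proposition \ref{piprop} the relation is equivalent to $\pi_f(a)\le_i\pi_g(b)$, which is decidable.

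\medskip\noindent
{\bf Part b).} A $<_{i+1}$-successor or a $<_{i+2}$-predecessor makes $t$ an $i$-limit, by Lemma \ref{basiclem} a). Suppose that $F$ contains neither. We show that every $u<_it$ in $M$ is less than or equal to some $<_i$-predecessor of $t$ in $F$. By (\ref{closedeq}), applied to $F\cup\{u\}$, we may assume that $u\in\ran(\pi_{\vec\ga})=F_\infty$, and we use induction on the stage at which $u$ appears. If $u$ was inserted below $t'$, then $t'\le_it$ by Lemma \ref{genlem} c), and $t'\ne t$ by Lemma \ref{leastlem} b). So the induction hypothesis applies to $t'$.

Now let $t\not\le_1\max F$ and $t\le_1u\notin F$. Then $u<\max F$. Let $t'$ be the least element of $F$ above $u$. As before we may assume that $u\in F_\infty$, so $F$ forces $(\{p\le_1w\},t,t')$. For an embedding $h$ of $F$ into $\R_n$ over a frame, $h(t)$ thus has $\le_1$-successors cofinally below the limit $h(t')$. Hence $h(t)\le_1h(t')$ and $t\le_1t'$.

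\medskip\noindent
{\bf Part c).} Put $H:=H(K)$.

\begin{claim}\label{frameclaim} Let $F$ be closed over $\vec\ga$, and let $\vec\ga\subseteq\vec\ga'\subseteq K$ be frames.
\begin{enumerate}
\item If $t\in F\setminus\vec\ga$, $\delta\in K$, and $\delta\le t$, then $\delta\le\ga_\mu<t$ for some $\mu$.
\item $F\cup\vec\ga'$ is closed over $\vec\ga'$, and it is generated by the relations of $F$ and those of $\vec\ga'$.
\end{enumerate}
\end{claim}
\pf Suppose that part 1 fails, and let $\ga_\mu$ be the least entry above $t$. In the covering constructed for Lemma \ref{leastlem} a) we can then use $<_n$-predecessors of $\delta$ in place of those of $\ga_\mu$. This sends $t$ below $\delta$, contrary to closedness.

For part 2, let $G$ be the generated pattern on $F\cup\vec\ga'$. A covering of $G$ over $\vec\ga'$ restricts to one of $F$ over $\vec\ga$. So the inclusion is the least covering of $G$, and hence an embedding. \qed

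Let $\vec a<t$ lie in $H$. If a type recurs below $t$ over $\vec a$ in $M$, then it does so in $H$. Indeed, choose $F$ closed over a frame from $K$ and containing $\vec a$, $t$, and any given finite subset of $H$. Add a realization above $F^{<t}$, and apply (\ref{closedeq}). In particular, the elements of $K$ are pillars of $H$.

Conversely, let an $(n-2)$-type $\tau$ recur below $t$ over $\vec a$ in $H$. We show that it does so in $M$.

\smallskip\noindent
{\bf Case 1:} $t\in K$. Choose $u\in H$ with $\vec a<u<_nt$. As $\tau$ is realized above $u$, it recurs below $u$ in $M$ by Lemma \ref{basiclem} a), and below $t$ by $\U_n(u,t)$.

\smallskip\noindent
{\bf Case 2:} $t\notin K$. Let $F$ be closed over $\vec\ga\subseteq K$ and contain $\vec a,t$. Take a realization $\vec b$ in $H$ above $F^{<t}$, and a frame $\vec\ga'\supseteq\vec\ga$ from $K$ with $\vec b\subseteq\ran(\pi_{\vec\ga'})$. By the claim, $F':=F\cup\vec\ga'$ is closed and $\vec b$ lies above $(F')^{<t}$. By Lemma \ref{genlem} b), $F'$ forces $(\tau,\vec a,t)$, so $\tau$ recurs in $M$.

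\smallskip
Lemma \ref{transferlem}, applied to the inclusion, now shows that $H$ is reflective. Every finite subset of $H$ lies in a set that is closed over a frame from $K$, in $M$ and hence in $H$. Lemma \ref{leastlem} b) and c) complete the argument.

\medskip\noindent
{\bf Part d).} For regular uncountable $\kappa$, the hull of $K_\kappa$ in $\R_n$ has order type $\kappa$. By c) and its proof, the restriction of $\Sn$ to $\kappa$ is a reflective pattern, its pillars form a cofinal $<_n$-chain, and each of its elements lies in a closed set. As $\kappa$ is arbitrary, the same holds of $\Sn$. The $\le_n$-predecessors of pillars form a chain by (R).

It remains to show that if a nonempty set $Z$ is a $<_n$-chain without greatest element, then $z<_nt:=\sup Z$ for all $z\in Z$. This makes $t$ a pillar. Suppose inductively that $z<_{k-1}t$ for all $z\in Z$. Given an instance of $\D_k(z,t)$, choose $z'\in Z$ above the tuples involved. The hypothesis passes from $t$ to $z'$, by (R) and Lemma \ref{basiclem} a), and $\D_k(z,z')$ gives the conclusion. A $(k-2)$-type that recurs below $z$ recurs below all larger $z'\in Z$, and hence below $t$. So $z<_kt$.

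\medskip\noindent
{\bf Part e).} Let $n\le2$, $M:=\R_n$, $K:=K_\kappa$, and $H:=H(K)$.

\begin{claim}\label{elemclaim} If $x<_ky$ lie in $H$, then $H^{<x}\preceq_{\Sigma_k}H^{<y}$.
\end{claim}
\pf Let $F$ be closed over $\vec\ga\subseteq K$ and contain $x,y$. Put $X:=F^{<x}$ and $Y:=F\cap[x,y)$. We shall find $\tilde Y\subseteq H^{<x}$ above $X$ with $X\cup\tilde Y\cong X\cup Y$. For $k=2$ we show in addition that this isomorphism extends to an embedding into $H^{<y}$ of any finite $E$ with $X\cup\tilde Y\subseteq E\subseteq H^{<x}$. Since $F$ can be chosen to contain any parameters and witnesses, this proves the claim, cf.\ Proposition 1.6 of \cite{W21}.

\smallskip\noindent
{\bf Step 1.} Form $G$ from $F$ by inserting a copy $\tilde Y=\{\tilde b\mid b\in Y\}$ of $Y$ over $X$ immediately below $x$. For $s\ge x$ declare $\tilde b\le_1s$ if $k=2$, $b\le_1y$, and $x\le_1s$, and add no other relations. This is a pattern. The only instances of (R) that need comment concern $a\in X$: if $a\le_1x$, then $a\le_1b$ for all $b\in Y$; and if $k=2$ and $a\le_2x$, then $a\le_2b$ for all $b\in Y$ with $b\le_1y$. Both follow from $x\le_ky$.

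By $\D_k(x,y)$, some covering of $G$ is the identity on $F$. So by (\ref{closedeq}) we may take $G$ to be a closed subset of $H$. This settles the case $k=1$. Let $k=n=2$ from now on, and let $E$ be given.

\smallskip\noindent
{\bf Step 2.} We show that some covering of $E$ into the restriction of $\R_2$ to $y$ fixes $X$ and maps $\tilde Y$ onto $Y$. Suppose not. Choose a frame $\vec\ga'\supseteq\vec\ga$ from $K$ with $E\subseteq\ran(\pi_{\vec\ga'})$, and let $x'$ be the least element of $\vec\ga'\cup\{x\}$ above $X$. By Claim \ref{frameclaim} we have $\tilde Y<x'$, and $x'=x$ unless $x\in K$. Thus $x'\le_2x<_2y$.

Consider the following property of a set $Y'=\{b'\mid b\in Y\}$ above $X$:
\begin{quote}
$X\cup Y'\cong X\cup Y$, the formula $\varphi_1(b')$ holds whenever $b\le_1y$, and no covering of $E$ fixes $X$ and maps $\tilde Y$ onto $Y'$.
\end{quote}
Here $\varphi_1$ is as in the proof of Lemma \ref{Rnlem}. The property is $\Pi_1$ and holds of $Y$ in $y$. So it holds in $y$ of some $Y'<x'$. The map that fixes $F\cup\vec\ga'$ and sends $\tilde Y$ to $Y'$ is strictly increasing and is a covering on $G$. By Claim \ref{frameclaim} it is a covering of the closed set $G\cup\vec\ga'$, so it extends to $\ran(\pi_{\vec\ga'})$. The restriction of this extension to $E$ has values below $x$ and contradicts the choice of $Y'$.

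\smallskip\noindent
{\bf Step 3.} Form $G'$ from $E$ by appending $F_y$, and regard it as an extension of $F$ by identifying $\tilde Y$ with $Y$. For $z\in E$, $s\in F_y$, and $i=1,2$ declare $z\le_is$ if $z\le_ib$ in $E$ and $b\le_is$ in $F$ for some $b\in X\cup Y$. These relations are transitive. For (R), let $z\le_{i+1}b\le_{i+1}s$ as just described and $z\le u\le_is$.
\begin{itemize}
\item If $u\in F_y$, then $b\le_{i+1}u$ by (R) in $F$.
\item If $u\in E$ and $i=0$, then $b\le_1y$. So in $H$ the point of $E$ corresponding to $b$ is $\le_1x$. Hence $z\le_1x$ and $z\le_1u$.
\item If $u\in E$ and $i=1$, take $b'\in X\cup Y$ with $u\le_1b'\le_1s$, and put $b'':=\max(b,b')$. By (R) in $F$ we have $b\le_2b''$ and $b'\le_1b''$. So $z\le_2u$ by (R) in $E$.
\end{itemize}
Thus $G'$ is a pattern. By Step 2 it has a covering that is the identity on $F$, and (\ref{closedeq}) provides the required embedding. \qed

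By c), the claim shows that $\alpha<_k\beta$ in $\Sn$ implies $\Sigma_k$-elementarity of the corresponding segments of $\Sn$. Suppose that $\Sn$ and $\R_n$ agree on the set $\beta$. Then $\alpha<_k\beta$ in $\Sn$ implies $\alpha<_k\beta$ in $\R_n$. The converse follows by induction on $k$ from Lemma \ref{Rnlem} and the definition of $\Sn$. Hence $\Sn=\R_n$.

\medskip\noindent
{\bf Part f).} Let $t$ be the least $2$-limit of $\R_n$, and suppose that $x<_3y$. Then $x$ is a $2$-limit. Being a $2$-limit is a $\Pi_2$-property, so the existence of one passes from $y$ down to $x$. Hence $t<x$. It follows that no ordinal $\le t$ belongs to a $<_3$-pair. So $\R_n$ and $\R_2$ agree on $t+1$, and $t=\ups_\omega$ by Theorem 4.2 b) of \cite{W21}, quoted in the introduction. The ordinal $t$ is not a pillar, and by Lemma \ref{leastlem} b) with $i=2$ it lies in no closed set. In view of d), $\Sn\ne\R_n$. \qed

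We finally remove the parameters. Let $\sigma_n$ be the least $<_1$-predecessor of the first pillar of $\Sn$.

\begin{cor}[cf.\ \cite{C11,W18} for $n=2$]\label{corecor}
Let $M$ be a well-ordered reflective pattern with cofinally many pillars, for instance $\R_n$. Every finite pattern has a least covering into $M$, and this is an embedding. The relations between least coverings are decidable and do not depend on $M$. The union of their images is isomorphic to the restriction of $\Sn$ to $\sigma_n$, which is a recursive ordinal. For $M=\R_n$ this union is $\Core(\R_n)$, and it is an initial segment of the ordinals if and only if $n\le2$.
\end{cor}
\pf Given a finite pattern $P$, let $P^+$ be the pointed pattern of rank $1$ obtained by appending a point that has no $<_1$-predecessor. Coverings of $P^+$ over a pillar $\delta$ correspond to coverings of $P$ below $\delta$. Let $\ga$ be the first pillar of $M$. The least covering of $P$ below any pillar is at most the least covering below $\ga$, and therefore equal to it. So the restriction of $\pi_{(\ga)}\circ\iota_{P^+}$ is the least covering of $P$ into $M$. Decidability and independence of $M$ follow from Proposition \ref{piprop}.

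We determine the union of the sets $\iota_{P^+}[P]$ in $A_1$. By $\D_1(\sigma_n,\max A_1)$ each $P$ has a covering below $\sigma_n$, so the union is contained in $\sigma_n$. Conversely, let $\alpha<\sigma_n$, take a closed $F\subseteq A_1$ containing $\alpha$ and $\sigma_n$, and put $P:=F^{<\sigma_n}$. By (R) and the choice of $\sigma_n$, no point of $P$ has a $\le_1$-successor in $F\setminus P$. So the least covering of $P$ extends by the identity to a covering of $F$, and must be the inclusion. Hence the union is $\sigma_n$. This ordinal is recursive because $A_1$ has a recursive presentation.

Since least coverings are embeddings, their images in $\R_n$ are exactly the isominimal sets. For $n\le2$ the map $\pi_{(\ga)}$ is the identity by Theorem \ref{maintheo} e), so the core is $\sigma_n$. For $n\ge3$ the core contains a $<_3$-pair, and by Theorem \ref{maintheo} f) it omits the smaller ordinal $\ups_\omega$. \qed

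\end{document}
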